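# Capacity of the Bosonic Dirty Paper Channel with Coherent-State Inputs or Entanglement-Breaking Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a bosonic Gaussian channel whose output is displaced by Gaussian interference known noncausally to the transmitter. The receiver may perform any joint quantum measurement. We determine the capacity for all channel parameters when the transmitter emits coherent states. If the channel is entanglement breaking, the same formula holds for arbitrary quantum inputs.

The optimal scheme cancels part of the interference directly and applies dirty paper coding to the rest. In both settings, dirty paper coding alone is strictly suboptimal, and the capacity is strictly below its interference-free value. Costa's theorem therefore does not extend to bosonic channels. The converse rests on a new inequality between the differential entropy of the interference and the von Neumann entropy of the output.

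## 1 Introduction

### 1.1 Motivation

Costa [2] showed that Gaussian interference known in advance to the transmitter costs nothing on a classical Gaussian channel. An optical or microwave link with homodyne or heterodyne detection is such a channel. Its ultimate rate, however, requires a joint measurement over many modes, and Costa's argument then no longer applies. This raises two questions. Is known interference still free, and if not, what is the capacity?

### 1.2 Related Work

Gel'fand and Pinsker [3] found the capacity of classical channels with noncausal state. For quantum outputs, the general capacity formulas are limits over the blocklength [4], [6], and they cannot be evaluated directly.

The closest work is that of Pereg [5], who introduced the bosonic dirty paper problem. He derived a lower bound for coherent states with joint detection, and observed that its best precoding coefficient need not be the usual MMSE coefficient. To our knowledge, the only available upper bound has been the interference-free capacity [7], [8]. The quantum entropy power inequality [9] and the recent entropy photon-number inequality [10] concern independent inputs, whereas here the input depends on the interference.

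Our starting point is an idea in Sun's dissertation [1, Ch. 2] on classical channels with a helper; see also Kotagiri and Laneman [11]. The informed node sends $X'+\beta S$. The term $\beta S$ cancels part of the state directly, and $X'$ carries out dirty paper coding. This scheme is then matched with an outer bound indexed by the correlation between input and state. Quantum channels are not considered in [1].

### 1.3 Contributions and Organization

We show that this combination achieves capacity on the bosonic channel, and that the optimal $\beta$ is nonzero even with a single transmitter and receiver.

The new ingredient is Proposition 1, an entropy inequality that holds at every blocklength. Its proof integrates an entropy derivative along a path, in the tradition of Stam [12] and König and Smith [9]. The derivative is controlled by two estimates of the quantum Cramér–Rao type [13].

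Section 2 gives the model, Section 3 the bounds, and Section 4 the capacity. Section 5 contains the proofs. Section 6 describes the case that remains open.

## 2 Channel Model

Rates are in nats. We write $H$ for von Neumann entropy, $h$ for differential entropy on $\mathbb C^n$, and
$$g(y)=(y+1)\log(y+1)-y\log y.$$
Let $a_1,\dots,a_n$ be annihilation operators and let $|z\rangle$, $z\in\mathbb C^n$, be the coherent states. The displaced thermal states are
$$\rho_\tau(w)=\int(\pi\tau)^{-n}e^{-|z-w|^2/\tau}\,|z\rangle\langle z|\,dz,\qquad \rho_0(w)=|w\rangle\langle w|.$$

The channel is the phase-insensitive Gaussian channel that maps $|z\rangle$ to $\rho_t(\sqrt\eta z)$, where $\eta>0$ and $t\ge\max(0,\eta-1)$. This includes pure loss ($t=0$), thermal loss and amplification. The channel is entanglement breaking when $t\ge\eta$.

The output is then displaced by a state sequence $S\in\mathbb C^n$ with i.i.d. $\mathcal{CN}(0,Q)$ entries, $Q>0$. Interference applied at the input gives the same model with $Q$ rescaled.

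A uniform message $M$ is independent of $S$. The encoder maps $(M,S)$ to an $n$-mode state. Its average photon number is at most $nP/\eta$, so $P>0$ is the received signal power. The decoder measures the whole output and does not know $S$. A rate is achievable if the average error probability can be made to vanish.

We write $C$ for the capacity with arbitrary input states, and $C_{\rm coh}$ for the capacity with mixtures of coherent states. Without interference, both equal $g(t+P)-g(t)$ [7], [8].

## 3 Outer and Inner Bounds

For $b>0$, define an effective noise power $\nu(b)$ and two related functions:
$$g'(t+b)=\frac1{b+\nu(b)},\qquad u(b)=\frac{\nu(b)}{\sqrt b},\qquad d(b)=\sqrt b+u(b).$$
On a classical channel, the corresponding $\nu$ would be constant.

**Lemma 1.** The function $\nu$ increases strictly, with limit $t+\frac12$. The function $u$ decreases strictly from $\infty$ to $0$.

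For $p>0$, $q\ge0$ and $0\le\alpha\le1$, put
$$b=\frac{(1-\alpha)^2pq}{p+\alpha^2q},\qquad r(\alpha,p,q)=g(t+p+q)-g(t+b)-\log\Big(1+\frac{\alpha^2q}{p}\Big).\tag{1}$$
Let $R(p,q)=\max_\alpha r(\alpha,p,q)$, and let $R(0,q)=0$. The lower bound of [5] is $R(P,Q)$.

**Lemma 2.** For $p,q>0$, every maximizer $\alpha$ lies in $(0,1)$ and satisfies
$$(1-\alpha)p=\alpha\nu(b),\qquad \frac{\partial r}{\partial q}(\alpha,p,q)<0.\tag{2}$$
The function $R$ is continuous on $[0,\infty)^2$, and it is strictly decreasing in $q$ for $p>0$.

*Proof of Lemmas 1 and 2.* See Section 5.1.

We first state the entropy inequality. Let $M$ take finitely many values, and let $S,Y\in\mathbb C^n$ have finite fourth moments. For a random vector $W$, write
$$H_\tau(W|M)=\sum_m\Pr(M=m)\,H\big(E[\rho_\tau(W)\mid M=m]\big).$$

Say that $Y$ has *noise level* $\xi\ge0$ given $(S,M)$ if some random vector $Z$ satisfies $E|Z|^2\le n\xi$ and
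$$E[Z_\ell f(Y,S)\mid M]=\xi\,E\Big[\frac{\partial f}{\partial\bar y_\ell}(Y,S)\,\Big|\,M\Big]\tag{3}$$
for every $\ell$ and every $C^1$ function $f$ with bounded gradient.

Every $Y$ has level $0$. Independent $\mathcal{CN}(0,\xi)$ noise has level $\xi$, with $Z$ equal to the noise itself. Adding a multiple of $S$ to $Y$ preserves the level. Taking $f=\bar y_\ell$ gives $E[Z_\ell\bar Y_\ell]=\xi$, and hence $E|Y|^2\ge n\xi$.

**Proposition 1.** Let $0\le\xi\le t$ and $b>0$. Suppose that $Y$ has noise level $\xi$ given $(S,M)$, and that $E|Y|^2\le n(\xi+u(b)^2)$. Then
$$H_{t-\xi}(S+Y|M)\ \ge\ h(S|M)-n\log\big(\pi e\,d(b)^2\big)+n\,g(t+b).\tag{4}$$

*Proof.* See Section 5.2.

Here $S$ need not be Gaussian, and $Y$ may depend nonlinearly on $S$. Equality holds when $M$ is constant, $S$ is i.i.d. $\mathcal{CN}(0,d(b)^2)$, and $Y$ is $-u(b)S/d(b)$ plus independent $\mathcal{CN}(0,\xi)$ noise.

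For real $\beta$ with $\beta^2Q\le P$, let
$$P_\beta=P-\beta^2Q,\qquad Q_\beta=(1+\beta)^2Q.$$

**Proposition 2 (outer bound).** Suppose that the inputs are mixtures of coherent states, or that $t\ge\eta$. Then every achievable rate is at most $\max_\beta R(P_\beta,Q_\beta)$.

*Proof.* See Section 5.3.

**Proposition 3 (inner bound).** For every such $\beta$, we have $C\ge C_{\rm coh}\ge R(P_\beta,Q_\beta)$.

*Proof.* See Section 5.4.

## 4 Capacity Characterization

Propositions 2 and 3 give the main result.

**Theorem 1.** For all channel parameters,
$$\boxed{\,C_{\rm coh}=\max_{|\beta|\le\sqrt{P/Q}}R\big(P-\beta^2Q,\ (1+\beta)^2Q\big).\,}$$
If $t\ge\eta$, then $C=C_{\rm coh}$.

By (2), the optimal precoding coefficient is $\alpha=P_\beta/(P_\beta+\nu(b))$. This is Costa's coefficient for a noise power that depends on the residual interference $b$, which explains the observation in [5].

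**Corollary 1.** For all $P,Q>0$,
$$R(P,Q)<C_{\rm coh}<g(t+P)-g(t).$$

Thus the lower bound of [5] is never tight, and the interference is never free. When $t\ge\eta$, squeezing and entanglement across channel uses cannot remove the loss.

**Corollary 2.** For fixed $t$ and $Q>0$,
$$\lim_{P\to0}\frac{C_{\rm coh}}{P}=\frac1{\nu(Q)}.$$

*Proof of Corollaries 1 and 2.* See Section 5.5.

On the pure-loss channel without interference, the capacity per received photon grows like $\log(1/P)$ as $P\to0$. With any fixed $Q>0$, its limit is finite, and that limit tends to $2$ nats as $Q\to\infty$. The interference therefore reduces $C_{\rm coh}$ by an unbounded factor at low power.

As a numerical illustration, take $t=0$ and $Q=1$.

- At $P=1$, dirty paper coding alone gives about $1.300$ nats. We have $C_{\rm coh}\approx1.302$, attained near $\beta=-0.06$, and the interference-free capacity is $1.386$.
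- At $P=0.01$, we have $C_{\rm coh}\approx0.022$, while the interference-free capacity is $0.056$.

In the first example the gain from direct cancellation is small, and most of the gap between the earlier bounds was in the converse.

## 5 Technical Proofs

### 5.1 Proof of Lemmas 1 and 2

Put $y=t+b$ and $x=\log(1+1/y)$. Then $\nu(b)=t+\nu_0(y)$, where $\nu_0(y)=1/x-y$. We have $\nu_0(0+)=0$, $\nu_0(\infty)=\frac12$, and
$$\nu_0'(y)=\frac{4\sinh^2(x/2)}{x^2}-1>0.$$
The inequality $2y\nu_0'(y)<\nu_0(y)$ is equivalent to
$$4(\cosh x-1)<x(e^x-1)+x^2,$$
which follows by comparing Taylor coefficients. Hence $2b\nu'(b)<\nu(b)$, so $u$ decreases strictly. Its limits follow because $\nu$ is bounded and $\nu(b)\ge\nu_0(b)\sim1/\log(1/b)$ as $b\to0$. This proves Lemma 1.

For Lemma 2, differentiating (1) gives
$$\frac{\partial r}{\partial\alpha}=\frac{2q\,[(1-\alpha)p-\alpha\nu(b)]}{(p+\alpha^2q)(b+\nu(b))}.$$
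This is positive at $\alpha=0$. It is negative near $\alpha=1$, because there $\sqrt b$ is of order $1-\alpha$ and $u(b)\to\infty$. The first part of (2) follows.

For a constant $\bar\nu>0$ and $\alpha=p/(p+\bar\nu)$, direct substitution gives Costa's identity
$$\log\frac{p+q+\bar\nu}{b+\bar\nu}-\log\Big(1+\frac{\alpha^2q}p\Big)=\log\Big(1+\frac p{\bar\nu}\Big)\quad\text{for all }q\ge0.\tag{5}$$
Differentiate (5) in $q$, and take $\bar\nu$ to be the value of $\nu(b)$ at the maximizer. Since $b\le q$,
$$\frac{\partial r}{\partial q}=\frac1{p+q+\nu(p+q)}-\frac1{p+q+\nu(b)}<0.$$

For $p>0$, $R$ is continuous, being a maximum over a compact set. The last inequality shows that $R(p,q')>R(p,q)$ for $q'$ slightly below $q$. So on any closed interval the maximum of $R(p,\cdot)$ occurs only at the left endpoint, and $R(p,\cdot)$ decreases strictly. Finally,
$$0\le r(0,p,q)\le R(p,q)\le R(p,0)=g(t+p)-g(t),$$
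which gives continuity at $p=0$. ∎

### 5.2 Proof of Proposition 1

We use three standard facts.

**(F1)** For $\rho=\rho_\tau(w)$,
$$\frac{\partial\rho}{\partial w_\ell}=[a_\ell^\dagger,\rho],\qquad \frac{\partial\rho}{\partial\bar w_\ell}=[\rho,a_\ell],\qquad (a_\ell-w_\ell)\rho=\tau[\rho,a_\ell].$$

**(F2)** Suppose that two $n$-mode states have mean photon number at most $E_0$ and trace distance $\frac12\|\sigma-\sigma'\|_1\le\delta\le1$. Then their entropies differ by at most $2\delta n\,g(E_0/(n\delta))+h_2(\delta)$, where $h_2$ is binary entropy [14, Lemma 15]. Also $\frac12\|\rho_\tau(w)-\rho_\tau(w')\|_1\le|w-w'|$. Thus $H_\tau(W|M)$ is continuous in $W\in L^2$.

**(F3)** The Berezin–Lieb inequality [15] gives $H_\tau(W|M)\ge h(W|M)-n\log\pi$. It follows by applying Jensen's inequality to each eigenvalue and using $\int\rho_\tau(w)\,dw=\pi^nI$.

We also need a scalar inequality. Fix $b>0$, and put
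$$N=t+b,\qquad x_0=g'(N)=\log(1+1/N),\qquad \kappa=2-\frac{2b}{x_0N(N+1)}.$$

**Lemma 3.** There exist $\gamma,\varepsilon\ge0$ such that, for all $x\in\mathbb R$ and $z\in\mathbb C$,
$$F(x,z):=(1-\kappa)(e^x-1)-x(1+t-te^x)-\kappa x\operatorname{Re}z+\gamma|1+z|^2+\varepsilon e^{-x}|e^x+z|^2\ge0.$$
Moreover,
$$1-\kappa+\gamma N+\varepsilon(N+1)=bx_0.\tag{6}$$

*Proof.* Define
$$\Omega(x)=\int_0^1\Big(t+\frac{(1-v)b}{N+1}\Big)e^{(1-v)x_0+vx}\,dv,\qquad \Psi(x)=(x-x_0)^2\,\Omega(x).$$
Evaluating the integral gives
$$\Psi(x)=t(x-x_0)(e^x-e^{x_0})+\frac bN\big(e^{x-x_0}-1-x+x_0\big).$$
In particular $\Psi(0)=\kappa x_0/2$, so $\kappa=2x_0\Omega(0)$.

Let $\omega=\Omega'(0)/\Omega(0)$, which lies in $[0,1]$, and choose
$$\varepsilon=\omega\,x_0^2\Omega(0),\qquad \gamma=(1-\omega)\,x_0^2\Omega(0).$$
Both $\Psi(x)$ and $F(x,0)$ have the form $txe^x-(1+t)x+c_1e^x+c_2$. At $x=0$, both have value $\gamma+\varepsilon$ and derivative $\varepsilon-\kappa$. Hence they coincide.

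Since $2(\gamma+\varepsilon)=\kappa x_0$, we obtain
$$F(x,z)=(x-x_0)^2\Omega(x)-\kappa(x-x_0)\operatorname{Re}z+(\gamma+\varepsilon e^{-x})|z|^2.$$
Jensen's inequality gives $\Omega(x)\ge\Omega(0)e^{\omega x}$ and $1-\omega+\omega e^{-x}\ge e^{-\omega x}$. Therefore
$$\Omega(x)(\gamma+\varepsilon e^{-x})\ge x_0^2\Omega(0)^2=\kappa^2/4,$$
and so $F\ge0$. Equation (6) is the identity $N\,F(x_0,0)=0$. ∎

We now prove (4). Rename the given value of $b$ as $b_0$, and put $\tau=t-\xi$.

We may assume $\tau>0$. Otherwise, replace $t$ by $t+\delta$. This increases $u(b_0)$, so the hypothesis still holds. Then let $\delta\to0$ and use (F2).

**Step 1: a path of random vectors.** Let $G$ be i.i.d. $\mathcal{CN}(0,1)$ and independent of everything else. For $b\ge b_0$, put $\lambda=u(b)^2/u(b_0)^2$. By Lemma 1, $\lambda<1$ for $b>b_0$. Define
$$S_b=\frac{d(b)}{d(b_0)}S,\qquad Y_b=\sqrt\lambda\,Y,\qquad Z_b=\sqrt\lambda\,Z,\qquad G_b=\sqrt{\xi(1-\lambda)}\,G,$$
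and let $W_b=S_b+Y_b+G_b$. Thus $W_{b_0}=S+Y$. Steps 2–4 show that the continuous function
$$\Phi(b)=H_\tau(W_b|M)-n\,g(t+b)$$
is nonincreasing.

**Step 2: the derivative of the entropy.** Fix $b>b_0$ and $m$, and let $E_m$ denote expectation given $M=m$. Put $\rho=\rho_\tau(W_b)$ and $\sigma=E_m\rho$.

The coherent-state weight of $\sigma$ dominates a positive multiple of the $\mathcal{CN}(0,\tau/2)$ density. Hence $\sigma$ dominates a positive multiple of $\rho_{\tau/2}(0)$, and it has an eigenbasis $|i\rangle$ with eigenvalues $\mu_i>0$. By operator monotonicity of the logarithm, $K=-\log\sigma$ satisfies
$$0\le\langle z|K|z\rangle\le{\rm const}\cdot(1+|z|^2).$$

Below, $\sum$ runs over $\ell,i,j$, and the mode index $\ell$ is suppressed. For a random vector $V\in L^2$, write
$$\Pi[V]=E_m[V_\ell\,\rho],\qquad A_{ij}=\langle i|a_\ell|j\rangle,\qquad x_{ij}=\log(\mu_i/\mu_j).$$

The random vectors $\rho^{1/2}|j\rangle/\sqrt{\mu_j}$ are orthonormal for the inner product $E_m\langle\cdot,\cdot\rangle$. For random operators $L_\ell$ that are affine in $a_\ell$, Bessel's inequality therefore gives
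$$\sum\frac{|(E_m[L\rho])_{ij}|^2}{\mu_j}\le\sum_\ell E_m\operatorname{tr}(\rho L^\dagger L),\qquad \sum\frac{|(E_m[\rho L])_{ij}|^2}{\mu_i}\le\sum_\ell E_m\operatorname{tr}(\rho LL^\dagger).\tag{7}$$

First take $L=a-W_b$. By (F1), the two expectations on the left are $\tau[\sigma,a]$ and $(\tau+1)[\sigma,a]$. Since $\sigma$ has finite energy, it follows that
$$\sum|A_{ij}|^2\mu_j\,(e^{2x_{ij}}+e^{-x_{ij}})<\infty.$$
Taking $L=V$ gives $\sum|\Pi[V]_{ij}|^2/\mu_j<\infty$. By Cauchy–Schwarz, all the series below converge absolutely.

Let $k(w)=\operatorname{tr}(\rho_\tau(w)K)$. This is a Gaussian convolution of $\langle z|K|z\rangle$, so it is $C^1$ and its gradient grows at most quadratically. Nonnegativity of relative entropy gives
$$H\big(E_m\rho_\tau(W_{b'})\big)\le E_m\,k(W_{b'}),$$
with equality at $b'=b$. Write $\dot W=dW_b/db$. The upper right derivative of the entropy at $b$ is therefore at most
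$$2\operatorname{Re}\sum_\ell E_m\Big[\dot W_\ell\frac{\partial k}{\partial w_\ell}(W_b)\Big]=2\operatorname{Re}\sum x_{ij}\bar A_{ij}\,\Pi[\dot W]_{ij}.\tag{8}$$

To verify the equality, replace $K$ by the bounded operator $K_T=\min(K,T)$. Use (F1) and expand $\operatorname{tr}\big([a^\dagger,\Pi[\dot W]]K_T\big)$ in the eigenbasis. This gives (8) with $x_{ij}$ replaced by a truncated difference of modulus at most $|x_{ij}|$. Let $T\to\infty$, using dominated convergence on both sides.

**Step 3: the velocity.** Put $\theta=-\sqrt b/u(b)$. From $d=1/(x_0\sqrt b)$ and $u=d-\sqrt b$, we get
$$2b\,d'/d=1-\kappa,\qquad 2b\,u'/u=1-\kappa+\kappa\theta.$$
Consequently,
$$2b\dot W=(1-\kappa)S_b+(1-\kappa+\kappa\theta)\Big(Y_b-\frac\lambda{1-\lambda}G_b\Big).$$
By (3), Gaussian integration by parts, and (F1),
$$\Pi[Z_b]=\xi\lambda[\sigma,a],\qquad \Pi[G_b]=\xi(1-\lambda)[\sigma,a],\qquad \Pi[W_b]=a\sigma-\tau[\sigma,a].$$

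Define $V=\theta Y_b+(1-\theta)Z_b+G_b$ and $\Delta=\Pi[V-W_b]$. The last two displays yield
$$2b\,\Pi[\dot W]=(1-\kappa)\Pi[W_b]+\kappa\Pi[V]-\xi[\sigma,a]=a\sigma-t[\sigma,a]+\kappa\Delta.\tag{9}$$
Using $E[Z_\ell\bar Y_\ell]=\xi$ and the hypotheses, we also have
$$\frac{E|V|^2}{n}\le\lambda\big[\theta^2(\xi+u(b_0)^2)+2\theta(1-\theta)\xi+(1-\theta)^2\xi\big]+\xi(1-\lambda)=b+\xi.\tag{10}$$

**Step 4: bounding the derivative.** Apply Lemma 3 with $x=x_{ij}$ and $z=\Delta_{ij}/(A_{ij}\mu_j)$, and multiply by $|A_{ij}|^2\mu_j$. In view of (9), this gives
$$2b\,x_{ij}\operatorname{Re}\big(\bar A_{ij}\Pi[\dot W]_{ij}\big)\le(1-\kappa)|A_{ij}|^2(\mu_i-\mu_j)+\gamma\frac{|A_{ij}\mu_j+\Delta_{ij}|^2}{\mu_j}+\varepsilon\frac{|A_{ij}\mu_i+\Delta_{ij}|^2}{\mu_i}.$$
The inequality is trivial when $A_{ij}=0$.

The commutation relation gives $\sum|A_{ij}|^2(\mu_i-\mu_j)=n$. For the other two terms, use (7) with $L=V+a-W_b$. Here $E_m[L\rho]=a\sigma+\Delta$ and $E_m[\rho L]=\sigma a+\Delta$. The right sides of (7) are $E_m|V|^2+n\tau$ and $E_m|V|^2+n(\tau+1)$.

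Now sum, and average over $m$. By (8), (10) and (6), the upper right derivative of $H_\tau(W_b|M)$ is at most
$$\frac nb\big[1-\kappa+\gamma N+\varepsilon(N+1)\big]=nx_0=n\,g'(t+b).$$
Hence $\Phi$ is nonincreasing.

**Step 5: the end of the path.** As $b\to\infty$, we have $\lambda=O(1/b)$. So $W_b$ is within $O(b^{-1/2})$ of $S_b+\sqrt\xi\,G$ in $L^2$, and the photon numbers are $O(b)$. By (F2) and (F3),
$$H_\tau(W_b|M)=H_t(S_b|M)+o(1)\ge h(S|M)+n\log\frac{d(b)^2}{\pi\,d(b_0)^2}+o(1).$$
Since $\log d(b)^2-g(t+b)\to-1$, it follows that
$$\Phi(b_0)\ge h(S|M)-n\log\big(\pi e\,d(b_0)^2\big).$$
This is (4). ∎

### 5.3 Proof of Proposition 2

Fix a code. We may assume that the input amplitude is bounded in the coherent case, and that the input photon number is bounded otherwise. To arrange this, test whether a large threshold is exceeded and send the vacuum if it is. The energy does not increase, and the error probability changes arbitrarily little.

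We first show that the output state given $M=m$ is $E[\rho_{t-\xi}(S+Y_0)\mid M=m]$, where $Y_0$ has noise level $\xi$ given $(S,M)$ and
$$E|Y_0|^2\le n(P+\xi).$$

*Coherent inputs.* Take $\xi=0$, and let $Y_0$ be $\sqrt\eta$ times the input amplitude.

*Arbitrary inputs with $t\ge\eta$.* The channel can be realized by making a heterodyne measurement with outcome $\zeta$ and then preparing $\rho_{t-\eta}(\sqrt\eta\zeta)$. Indeed, the two channels agree on coherent states. Take $\xi=\eta$ and $Y_0=\sqrt\eta\zeta$. The power bound holds because $E|\zeta|^2$ is the mean photon number plus $n$.

Given $(M,S)$, let $\varrho$ be the input state, so that $\zeta$ has density $\phi(\zeta)=\pi^{-n}\langle\zeta|\varrho|\zeta\rangle$. Integration by parts gives (3) with
$$Z_\ell=-\sqrt\eta\,\partial\log\phi/\partial\bar\zeta_\ell.$$
The bound on $Z$ is Carlen's Fisher information bound [16], whose proof we recall. Let $\psi_\zeta=(a_\ell^\dagger-\bar\zeta_\ell)|\zeta\rangle$, a displaced one-photon state. Then $\partial\phi/\partial\bar\zeta_\ell=\pi^{-n}\langle\psi_\zeta|\varrho|\zeta\rangle$. By Cauchy–Schwarz,
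$$\int\frac{|\partial\phi/\partial\bar\zeta_\ell|^2}{\phi}\,d\zeta\le\pi^{-n}\int\langle\psi_\zeta|\varrho|\psi_\zeta\rangle\,d\zeta=1.$$
Hence $E|Z|^2\le n\eta$, as required.

In either case, Fano's inequality and the Holevo bound reduce the claim to
$$\chi:=H_{t-\xi}(S+Y_0)-H_{t-\xi}(S+Y_0|M)\le n\max_\beta R(P_\beta,Q_\beta).$$

Write $Y_0=\beta_0S+Y'$, where $\beta_0\in\mathbb C$ and $\sum_\ell E[\bar S_\ell Y'_\ell]=0$. Put
$$S'=(1+\beta_0)S,\qquad \beta=|1+\beta_0|-1,\qquad p=P_\beta,\qquad q=Q_\beta.$$
Since $|\beta|\le|\beta_0|$, we have $n\xi\le E|Y'|^2\le n(p+\xi)$. In particular, $\beta^2Q\le P$.

We may assume $p,q>0$. Otherwise, add a small multiple of $S$ to $Y_0$, increase $P$ slightly, and pass to the limit using (F2) and Lemma 2.

The output has at most $n(t+p+q)$ photons on average, so
$$H_{t-\xi}(S+Y_0)\le n\,g(t+p+q).\tag{11}$$

Let $\alpha$ maximize $r(\alpha,p,q)$, let $b$ be as in (1), and put $c=1+p/(\alpha q)$. By (2), $\nu(b)=(1-\alpha)p/\alpha$ and $b+\nu(b)=cb/(1-\alpha)$. It follows that
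$$u(b)^2=p+(c-1)^2q,\qquad d(b)^2=\frac{c^2pq}{p+\alpha^2q}.$$

Now decompose $S+Y_0=cS'+Y$, where $Y=Y'-(c-1)S'$. This vector has noise level $\xi$, and by orthogonality $E|Y|^2\le n(\xi+u(b)^2)$. Since $M$ is independent of $S$, we have $h(cS'|M)=n\log(\pi e\,c^2q)$. Proposition 1 therefore gives
$$H_{t-\xi}(S+Y_0|M)\ge n\,g(t+b)+n\log\Big(1+\frac{\alpha^2q}p\Big).$$
Subtracting this from (11) yields $\chi\le nR(p,q)$. ∎

### 5.4 Proof of Proposition 3

This is the scheme of [5], applied after the direct cancellation used in [1]. Assume $P_\beta>0$ and fix $\alpha$. For one channel use, let
$$X'\sim\mathcal{CN}(0,P_\beta),\qquad X=X'+\beta S,\qquad U=X'+\alpha(1+\beta)S,$$
where $X'$ is independent of $S$. The transmitter emits $|X/\sqrt\eta\rangle$.

Then $E|X|^2=P$ and $I(U;S)=\log(1+\alpha^2Q_\beta/P_\beta)$. Given $U$, the amplitude $X+S$ is Gaussian, with variance $b$ as in (1) for $(p,q)=(P_\beta,Q_\beta)$. So the channel from $U$ to the output has Holevo information
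$$\chi_U=g(t+P_\beta+Q_\beta)-g(t+b).$$

Choose rates with $R_1>I(U;S)$ and $R_0+R_1<\chi_U$. Generate i.i.d. codewords $U^n(m,l)$ for $m\le e^{nR_0}$ and $l\le e^{nR_1}$.

Consider an auxiliary experiment in which $(m,l)$ is uniform and $S^n$ is drawn from $P_{S|U}^{\otimes n}$ given $U^n(m,l)$. In this experiment, the random coding theorem for classical-quantum channels [17], [18] gives a decoder with vanishing expected error probability.

The actual encoder observes $(m,S^n)$ and draws $l$ from its posterior distribution in the auxiliary experiment. It then computes $X^n$ from $U^n(m,l)$ and $S^n$. Since $R_1>I(U;S)$, the soft covering lemma [19] shows that the expected total variation distance between the two experiments tends to zero. Hence the actual error probability also vanishes for some sequence of codebooks.

To enforce the energy constraint, design the code for a power slightly below $P$, and send the vacuum whenever $|X^n|^2>nP$. This event has vanishing probability. Thus every rate below $\chi_U-I(U;S)=r(\alpha,P_\beta,Q_\beta)$ is achievable. ∎

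### 5.5 Proof of Corollaries 1 and 2

Let $\alpha$ be optimal for $(P,Q)$. At $\beta=0$, the derivative of $r(\alpha,P_\beta,Q_\beta)$ in $\beta$ is $2Q\,\partial r/\partial q$, which is negative by (2). A small negative $\beta$ therefore gives a rate above $R(P,Q)$.

For the upper inequality, Lemma 2 gives $R(P_\beta,Q_\beta)\le g(t+P_\beta)-g(t)$. If $\beta\ne0$, then $P_\beta<P$. If $\beta=0$, this inequality is strict because $Q>0$. Corollary 1 follows.

For Corollary 2, write
$$g(t+p+q)-g(t+b)=\int_b^{p+q}\frac{dy}{y+\nu(y)}.$$
First take $\beta=0$, and use (5) with $\bar\nu=\nu(P+Q)$. Then take the optimal $(\alpha,\beta)$, and use (5) with $\bar\nu=\nu(b)$. Since $\nu$ increases,
$$\log\Big(1+\frac P{\nu(P+Q)}\Big)\le C_{\rm coh}\le\log\Big(1+\frac P{\nu(b)}\Big),$$
where $b$ is its value at the optimum.

It remains to show that $b\to Q$. As $P\to0$, we have $P_\beta\to0$ and $Q_\beta\to Q$. Equations (1) and (2) give
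$$u(b)^2=\frac{\nu(b)^2}{b}=P_\beta+\frac{(P_\beta+\nu(b))^2}{Q_\beta}.$$
The right side is bounded. By Lemma 1, $b$ and $\nu(b)$ therefore stay away from zero. Dividing by $\nu(b)^2$ gives $1/b\to1/Q$. ∎

## 6 Conclusions and Future Work

We found the capacity of the bosonic dirty paper channel for coherent-state transmitters at all parameters, and for unrestricted transmitters on entanglement-breaking channels. It is achieved by partial direct cancellation combined with dirty paper coding, and it is strictly below the interference-free capacity.

We have not determined whether nonclassical inputs help when $t<\eta$. In that range, Theorem 1 gives $C_{\rm coh}$ exactly but only a lower bound on $C$. To prove equality, it would suffice to extend Proposition 1 to arbitrary input states.
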